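# Level-k phylogenetic networks of unbounded level: a uniform Brownian limit and a transition at k = n^{3/2}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stufler proved that, for fixed $k$, a uniform level-$k$ phylogenetic network with $n$ leaves converges to the Brownian continuum random tree, and that its depth process converges to a Brownian excursion. We let $k$ depend on $n$. The continuum random tree limit holds for every sequence $k_n$, with distance scale $\sqrt{8n}\,\log_2k_n$ when $k_n\to\infty$. The limit of the depth process holds up to $k_n=n^{3/2}$ and fails beyond it, in both cases up to logarithmic factors.

## 1. Results

A *network* is a finite simple acyclic digraph with one root, of (in, out)-degree $(0,2)$. Its other vertices are *tree nodes* $(1,2)$, *reticulations* $(2,1)$ and labelled *leaves* $(1,0)$. As in [10], it is *level-$k$* if every block contains at most $k$ reticulations, and every block with at least three vertices contains at least two sources of bridges. Let $N_{n,k}$ be uniform among the isomorphism classes of level-$k$ networks with leaves $1,\dots,n$.

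Write $\operatorname{dist}$ for undirected graph distance. The *depth* $\operatorname{dep}(v)$ is the length of a shortest directed path from the root to $v$. The *depth process* of a list of vertices is the linear interpolation of their depths, parametrised by $[0,1]$. Let $\mathbf e$ be the standard Brownian excursion and $\mathcal T_{\mathbf e}$ the measured real tree it codes.

### Previous results

**Theorem S** (Stufler [10]). *For each fixed $k\ge1$ there are $b_k,b_k'>0$ such that the following hold as $n\to\infty$.*

1. *The space $(N_{n,k},\,b'_kn^{-1/2}\operatorname{dist})$, with the uniform measure on vertices or on leaves, converges in law to $\mathcal T_{\mathbf e}$ in the Gromov–Hausdorff–Prokhorov (GHP) sense.*
2. *For a suitable ordering of the vertices, or of the leaves, the depth process multiplied by $b_kn^{-1/2}$ converges in law to $\mathbf e$ in $C[0,1]$.*

To my knowledge this is still the strongest scaling limit for the model, and nothing was known about its shape for growing $k$. Later scaling limits concern other models: a branching process with coalescence [2], and simplex tree-child networks [9]. Recent enumerations of unrestricted networks [1, 11] treat few reticulations compared with the number of leaves. We need the opposite regime.

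### New results

**Theorem 1.** *Part 1 of Theorem S holds with $k=k_n$ for every sequence of positive integers $k_n$. Moreover,*
$$b_k'\sim\frac1{\sqrt8\,\log_2k}\qquad(k\to\infty).$$

**Theorem 2.**

*(a) Part 2 of Theorem S holds with $k=k_n$ whenever $k_n=o(n^{3/2}/\log^{24}n)$. Moreover, $c\log k\le 1/b_k\le C\log^{15}k$ for large $k$.*

*(b) If $k_n/(n^{3/2}\log^{51}n)\to\infty$, then the average depth of the vertices of $N_{n,k_n}$, divided by their maximal depth, tends to $0$ in probability. Hence no ordering and no normalisation make the depth process of the vertices converge to $\mathbf e$.*

So the exponent $3/2$ is sharp. The logarithmic powers are not optimised, and the window between them is left open.

For large $k$ the network is essentially a binary tree of blobs, each with two leaves and about $k$ reticulations. Sections 2–5 study the geometry of one blob, and Section 6 assembles the blobs. The decomposition into blobs is taken from [10]. Edge insertion and automorphism weights are standard tools, used for networks in [11] and [1]. Our word encoding is in the spirit of those in [4, 6, 8], and the scale $k^{1/3}$ is the one familiar from Brownian motion above a curved barrier [5].

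**Conventions.** We write $\lambda=\log k$, and take $k$ large in asymptotic statements. The letters $c,C$ denote positive constants. "Whp" means with probability tending to one. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(k^{-A})$ for every $A$.

## 2. Multinetworks and words

A *multinetwork* is defined like a network, except that parallel edges are allowed and the root has outdegree one. With $d$ leaves and $k$ reticulations, it has $k+d-1$ tree nodes and $3k+2d-1$ edges. Isomorphisms act on vertices and edges and preserve leaf labels.

Give each isomorphism class $G$ the weight $1/|\operatorname{Aut}G|$. Let $W_d(k)$ be the total weight and $P_{d,k}$ the corresponding probability measure. The group $\operatorname{Aut}G$ acts freely on the ways to order the out-edges of all tree nodes. So there are $2^{k+d-1}W_d(k)$ *ordered* multinetworks, and $P_{d,k}$ is the law of a uniform one. By the orbit–stabiliser formula, isomorphism-respecting bijections between marked multinetworks can be used for double counting with these weights.

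Merging two leaves into a reticulation, followed by a new leaf, is a two-to-one map on ordered multinetworks. It sends $P_{2,k}$ to $P_{1,k+1}$ and gives
$$W_2(k)=2W_1(k+1).\tag{1}$$

### Edge insertion

Call an edge *removable* if it goes from a tree node to a reticulation. There are between $k$ and $2k$ such edges, because at most $k$ of the $2k$ edges entering reticulations come from reticulations. Every undirected cycle contains a removable edge, because it contains a directed path from a tree node to a reticulation.

Deleting a removable edge and suppressing its endpoints gives a multinetwork with $k-1$ reticulations. The inverse operation subdivides edges $e,f$ and joins the new vertex on $e$ to the new vertex on $f$. If $e=f$, the tail is placed above the head. The pair $(e,f)$ is *admissible* if no directed cycle results. At least one of $(e,f)$ and $(f,e)$ is always admissible.

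With $m=3k+2d-4$ edges there are therefore between $m(m+1)/2$ and $m^2$ admissible pairs. For $d\in\{1,2\}$ and $1\le j\le k$, double counting gives
$$\frac k2\le\frac{W_d(k)}{W_d(k-1)}\le9k,\qquad \frac{W_2(k)}{W_2(k-1)}\ge\frac{9k}4,\qquad \frac{W_d(k-j)}{W_d(k)}\le\Big(\frac{2e}k\Big)^j.\tag{2}$$

### The encoding

Explore an ordered one-leaf multinetwork using a queue of edges, initially containing the root edge. Remove the front edge and examine its head.

* At a tree node, write $T$ and put its two out-edges at the back of the queue.
* At a new reticulation, the $i$th one found, write $A_i$.
* On reaching that reticulation again, write $B_i$ and put its out-edge at the front.
* At the leaf, write $Z$.

An edge enters the queue once all edges into its tail have been examined. By acyclicity every edge is examined, and the leaf edge is last.

The word consists of $k$ letters $T$, the letters $A_1,\dots,A_k$ in this order, the letters $B_1,\dots,B_k$, and a final $Z$. Each $B_i$ comes after $A_i$, and every prefix has at least as many $T$'s as $A$'s. Conversely, running the queue on any such word constructs a unique ordered multinetwork. So the encoding is a bijection.

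With $d$ leaves, the same exploration is an injection into words. It shows that
$$\#\{\text{ordered multinetworks with $d$ leaves and $k$ reticulations}\}\le4^{3k+2d-1}k!\,d!.\tag{3}$$

The *skeleton* of a word is obtained by erasing the $B$'s. Let $S_t$ be the number of $T$'s minus the number of $A$'s among its first $t$ letters. Then $(S_t)_{0\le t\le2k}$ is a Dyck path.

**Lemma 3.** *Under $P_{1,k}$, the probability of a Dyck path $S$ is proportional to*
$$\exp\Big(-\sum_{t<2k}V_t(S_t)\Big),\qquad V_t(x)=\log\Big(1+\frac{x}{3(2k-t)}\Big).\tag{4}$$
*Moreover, $W_1(k)=6^kk!\,e^{o(k)}$.*

*Proof.* Let $g_t=(3(2k-t)+S_t)/2$. This is the number of $T$'s plus twice the number of $A$'s after position $t$ of the skeleton. Insert $B_k,\dots,B_1$ in this order. If $A_i$ has position $t$, then $B_i$ has $g_t+1$ possible places. These are exactly the values skipped by the decreasing sequence $3k=g_0,\dots,g_{2k}=0$. The number of words with the given skeleton is therefore
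$$\frac{(3k)!}{\prod_{t<2k}g_t}=\frac{(3k)!}{(2k)!}\Big(\frac49\Big)^k\exp\Big(-\sum_{t<2k}V_t(S_t)\Big).$$

The sum of (4) over Dyck paths is at most $4^k$. For fixed $r$, paths of height at most $r$ have weight at least $k^{-Cr}$. Concatenation gives at least $\mathrm{Cat}_r^{\lfloor k/r\rfloor}$ such paths, where $\mathrm{Cat}_r$ is the Catalan number. Hence the sum is $4^ke^{o(k)}$. Divide by $2^k$ and apply Stirling's formula. ∎

## 3. Undirected distances

**Lemma 4.** *Given $\delta\in(0,1/10)$ and $A>0$, there are $\varepsilon,K>0$ such that the following holds with $P_{2,k}$-probability $1-O(k^{-A})$. Every ball of radius $r\ge K$ has at least $\min\{(2-6\delta)^{r-K},\varepsilon k/4\}$ vertices.*

*Proof.* For a connected vertex set $U$, let $\operatorname{cyc}(U)$ be the number of edges it induces, minus $|U|$, plus one. Let $X(k,s,j)$ be the weighted number of pairs $(G,U)$ with $|U|=s$ and $\operatorname{cyc}(U)=j$.

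Suppose $j\ge2$. At least $j$ removable edges lie on cycles of $G[U]$, since deleting them all leaves a forest. Removing one and suppressing its ends leaves a connected set with parameters $(s-2,j-1)$. Both edges of the inverse insertion are incident with this set. Thus
$$jX(k,s,j)\le9s^2X(k-1,s-2,j-1).$$

A subcubic graph on at most $2k+4$ vertices has at most $(2k+4)9^s$ connected sets of size $s$. Iterating down to $j=1$ and using (2), we get
$$\frac{X(k,s,j)}{W_2(k)}\le Ck\,9^s\Big(\frac{Cs^2}{(j-1)k}\Big)^{j-1}.$$
If $\varepsilon$ is small and $2/\delta\le s\le\varepsilon k$, the sum over $j\ge\delta s$ is at most $Ck(s/k)^{\delta s/4}$. For a large integer $K\ge4/\delta$, these bounds sum to $O(k^{-A})$ over $K\le s\le\varepsilon k$. So we may assume that $\operatorname{cyc}(U)<\delta|U|$ for all connected sets of these sizes.

Let $s_r$ and $c_r$ be the size and the value of $\operatorname{cyc}$ for the ball of radius $r$ about a given vertex. Its degree sum is at least $3s_r-6$, so at least $s_r-2c_r-4$ edges leave it. Counting the edges of the next ball gives
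$$s_{r+1}\ge2s_r-c_r-c_{r+1}-4.$$
Since $s_{r+1}\le4s_r$, it follows that $s_{r+1}\ge(2-6\delta)s_r$ whenever $K\le s_r\le\varepsilon k/4$. Finally, $s_K\ge K$ by connectedness. ∎

**Proposition 5.** *Under $P_{2,k}$:*

*(a) for every $A$ there is $C_A$ such that the diameter exceeds $C_A\lambda$ with probability $O(k^{-A})$;*

*(b) the distance from the root to leaf $1$, divided by $\log_2k$, tends to $1$ in probability.*

*Proof.* (a) By Lemma 4, all balls of some radius $r=O(\lambda)$ have at least $\varepsilon k/4$ vertices. Points spaced $2r+1$ apart on a geodesic have disjoint $r$-balls, so there are $O(1/\varepsilon)$ such points.

(b) *Upper bound.* Fix $\gamma\in(0,1/4)$ and put $R=\lceil(1/2+\gamma)\log_2k\rceil$. By Lemma 4, whp the $R$-balls about the root and leaf $1$ each contain at least $k^{(1+\gamma)/2}$ edges. Let $E$ be the event that this holds and that the two vertices are at distance more than $2R+3$.

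On $E$ there are at least $k^{1+\gamma}$ admissible insertions between the balls. After any of them the distance is at most $2R+3$, and the new edge lies on every shortest path between the two vertices. A given multinetwork thus arises from at most $2R+3$ such insertions. Hence
$$P_{2,k}(E)\,k^{1+\gamma}W_2(k)\le(2R+3)W_2(k+1),$$
and $P_{2,k}(E)\to0$ by (2).

*Lower bound.* Merge the leaves to obtain a multinetwork with law $P_{1,k+1}$. Delete its root and leaf, and join their neighbours by an edge $e_*$ directed away from the root's neighbour. This gives a loopless cubic multigraph $M$ with an acyclic orientation whose only source and only sink are the tail and head of $e_*$. The construction is reversible.

By a theorem of Greene and Zaslavsky [7, §7], the number of such orientations is the same for every choice of the directed edge $e_*$ in $M$. (It is Crapo's invariant $\beta(M)$.) So, given $M$, the edge $e_*$ is uniform.

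Consider a cycle of length at most $R$ in the multinetwork. Deleting one of its removable edges leaves a path of length at most $R$ between the two insertion points. The smaller multinetwork offers at most $Ck2^R$ choices for this path and these points. By (2), the expected number of such cycles is at most $C2^R$.

Cycles of $M$ through $e_*$ of length at most $R$ cover at most $C2^R$ further edges. So the expected number of edges of $M$ on cycles of length at most $R$ is at most $CR2^R$. The probability that $e_*$ is one of them is at most $CR2^R/k$.

If the original root and leaf $1$ are within distance $R$, then $e_*$ lies on such a cycle. Take $R=\lfloor(1-\gamma)\log_2k\rfloor$. ∎

## 4. Directed distances

**Proposition 6.** *Under $P_{2,k}$:*

*(a) the maximal depth is at most $C\lambda^8k^{1/3}$ w.o.p., and at least $c\lambda^{-2}k^{1/3}$ whp;*

*(b) each leaf has expected depth at most $C\lambda^{15}$, and $\mathbb E\sum_v\operatorname{dep}(v)\le Ck\lambda^{15}$.*

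We work under $P_{1,k}$ and return to two leaves at the end. The skeleton is the breadth-first code of a plane binary tree $\mathfrak t$ with vertices $1,\dots,2k+1$. *Edge $t$* is the edge entering vertex $t$, edge $1$ being the root edge. The $t$th skeleton letter and the run of $B$'s immediately before it are said to have *time* $t$.

The $B$'s of time $t$ subdivide edge $t$, in their order in the word. This gives a tree $\hat{\mathfrak t}$ on all the letters. Identifying each $A_i$ with $B_i$ gives the multinetwork.

Put $h=\lceil k^{1/3}\lambda^2\rceil$.

### 4.1 The skeleton

**Lemma 7.** *W.o.p. all of the following hold.*

1. *$\max S\le2h$. In particular, the parent of vertex $t$ is at least $t-3h$.*
2. *$S_s\le s/3$ for $\lambda^8\le s\le h^2$.*
3. *Each vertex $s\le h^2$ has generation at most $\lambda^4\sqrt s$.*
4. *For $1\le L\le h/3$, each vertex $t\le k$ has at most $\lambda^8L^2$ descendants within $L$ generations, itself included.*

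*Proof.* **Part 1.** If $\max S>2h$, there is an interval $[t,t+\ell]$ on which $S$ starts and ends at $h$, stays at least $h$, and exceeds $2h$. Fix such an interval. Condition on $S_t=S_{t+\ell}=h$ and on the path outside it.

Then $X_i=S_{t+i}-h$ is a simple random walk restricted to $\{X\ge-h,\ X_\ell=0\}$ and reweighted by
$$\Phi(X)=\exp\Big(-\sum_{i=0}^{\ell}\big[V_{t+i}(h+X_i)-V_{t+i}(h)\big]\Big).$$
Concavity of $V_t$ gives $\Phi(X)\Phi(-X)\ge1$ when $\max|X|\le h$. By symmetry, the normalising constant is therefore at least
$$\mathbb P(\max|X|\le h,\ X_\ell=0)\ge\frac1{h+1}\cos^\ell\frac{\pi}{2h+2}\ge\frac{e^{-C\ell/h^2}}{h+1}.$$
Here $\mathbb P$ refers to the free walk. The first inequality keeps one term of the spectral expansion, whose terms are nonnegative because $\ell$ is even.

For $X\ge0$ we have $\Phi(X)\le\exp(-\sum|X_i|/(8k))$, since $V_t'\ge1/(8k)$ on $[0,2k]$. There are two cases.

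* If $\ell\le k^{2/3}\lambda^2$, the paths in question have total weight at most $\mathbb P(\max X\ge h)\le e^{-h^2/(2\ell)}\le e^{-\lambda^2/2}$.
* If $\ell>k^{2/3}\lambda^2$, their total weight is at most $C\exp(-c\ell k^{-2/3})$. Indeed, by symmetry and the central limit theorem, each block of $\lceil k^{2/3}\rceil$ steps contributes at least $ck$ to $\sum|X_i|$ with probability at least $c$, whatever its starting point.

In both cases the conditional probability is at most $Che^{-c\lambda^2}$. Sum over the $O(k^2)$ intervals. The statement about parents follows because the queue has length $S+1$.

**A comparison.** Let $t\le k$, and let $E$ be a set of $h^2$-step paths with values in $[0,2h]$. Let $\mathbb Q_x$ be the law of simple random walk from $x$. We claim that
$$P_{1,k}\big((S_{t+i})_{0\le i\le h^2}\in E\big)\le e^{C\lambda^7}\max_x\mathbb Q_x(E).\tag{5}$$

Condition on the endpoints $x,y\le2h$. Let $\pi(z)$ be the probability of displacement $z$ in $h^2$ steps. By reflection, the free walk goes from $x$ to $y$ and stays nonnegative with probability
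$$\pi(|x-y|)-\pi(x+y+2)\ge\pi(|x-y|)-\pi(|x-y|+2)\ge ch^{-3}.$$
It exceeds $(\lambda+2)h$ with probability at most $e^{-\lambda^2/2}$. On nonnegative paths below that level, the part of (4) belonging to this window is at least $\exp(-C\lambda h^3/k)\ge e^{-C\lambda^7}$. So the normalising constant is at least $e^{-C\lambda^7}$. All weights are at most one, and (5) follows.

It now suffices to bound the failure probability of each instance of Parts 2–4 by $Ce^{-c\lambda^8}$ for the free walk. That walk explores Galton–Watson trees with $0$ or $2$ children, each with probability $1/2$.

**Part 2** follows from Hoeffding's inequality.

**Part 3.** The probability $u_r$ that such a tree survives $r$ generations satisfies $u_{r+1}=u_r-u_r^2/2$, so $u_r\le2/(r+2)$. A population of size at most $r$ thus dies within $r$ generations with probability at least $e^{-2}$.

Suppose vertex $s$ has generation at least $g=\lceil\lambda^4\sqrt s\rceil$. Then $g<s$, and at least $g/2$ generations have size between $1$ and $r=\lceil2s/g\rceil\le3s/g$. Select such generations greedily, at least $r$ apart. We obtain at least $g/(2r)\ge\lambda^8/6$ of them. The strong Markov property gives the bound.

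**Part 4.** Let $Y_i$ be the total size of generations $0,\dots,i$ of one tree. Put $z=1/(100L^2)$ and $f_i=\mathbb Ee^{zY_i}$. Then $f_0=e^z$ and $f_i=e^z(1+f_{i-1}^2)/2$. Induction gives $f_i\le1+2z(i+1)$ for $i\le L$. Hence $\mathbb P(Y_L>\lambda^8L^2)\le2e^{-\lambda^8/100}$.

When $S\le2h$, the descendants in question are all explored in the $h^2$ steps after time $t-1$, so (5) applies. ∎

### 4.2 The reticulations

Condition on the skeleton. The word is then uniform among the words with that skeleton. We use three facts.

**(F1)** Given the word with $B_i$ erased, $B_i$ is uniform among the gaps between $A_i$ and $Z$. There are at most $3k$ such gaps. There are at least $k$ if $A_i$ has time at most $k$.

**(F2)** For $t\le k$, edge $t$ carries at least $j$ letters $B$ with probability at most $(t/(2k))^j$. In particular, w.o.p. all these edges carry at most $\lambda^2$ of them.

To see this, move the first $B$ of time $t$ to just before one of the skeleton letters $k+1,\dots,2k$. There are $k$ such moves. A move is reversed by naming the moved letter, for which there are at most $t/2$ choices. Induct on $j$.

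**(F3)** Let $U$ be a set of $A$'s of time at most $s$. It may be random, provided each event $\{U=U'\}$ depends only on the times of the $B_i$ with $A_i\notin U'$. Fix $u\ge1$ and put $\ell=\lceil\lambda^2k/u\rceil$. Then w.o.p., if $|U|\ge u$, every downward path in $\hat{\mathfrak t}$ of $\ell+1$ letters of time greater than $s$ contains some $B_i$ with $A_i\in U$.

To see this, condition on $U$ and on the word with these $B_i$ erased. The erased tree has at most $3k+1$ such paths, each containing $\ell$ gaps. By (F1), each erased letter falls in the gaps of a given path with probability at least $\ell/(3k)$, conditionally on all the others. So the path is missed with probability at most $e^{-\lambda^2/3}$.

Each letter $x$ corresponds to an edge of the multinetwork. Let $\rho(x)$ be one plus the depth of its tail, so that its head has depth at most $\rho(x)$. Going down one step in $\hat{\mathfrak t}$ increases $\rho$ by at most one. In addition, the child $x$ of $B_i$ satisfies $\rho(x)\le\rho(A_i)+1$.

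**Lemma 8.** *W.o.p., for every $t$, every letter $x$ of time $t$ satisfies*
$$\rho(x)\le C\min\{\lambda^8k^{1/3},\ \lambda^{14}k/t\}.$$

*Proof.* Fix a skeleton satisfying Lemma 7. By Part 3 and (F2), w.o.p.
$$\rho(x)\le C\lambda^6\sqrt s\quad\text{for all letters $x$ of time }s\le h^2.\tag{6}$$

**First bound.** Apply (F3) to the set $U$ of all $A$'s of time at most $h^2$. By Part 2 we may take $u=h^2/3$, so $\ell\le h$. Going up from any later letter, within $h+1$ steps we meet a letter of time at most $h^2$, or a $B_i$ with $A_i\in U$. Thus $\rho\le C\lambda^6h$ everywhere.

**Second bound.** For $t<k^{2/3}\lambda^6$ it follows from the first. So it suffices to fix $t\in[k^{2/3}\lambda^6,k]$ and prove that w.o.p. $\rho\le C\lambda^{13}k/t$ for all letters of time at least $t$. Put
$$L=\lceil\lambda^2k/t\rceil,\qquad J=\lceil\log_2k\rceil,\qquad M=\Big\lceil\frac t{60\lambda}\Big\rceil,\qquad \Delta=\lambda^8L^2,$$
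$$m_0=\lceil\lambda^2\Delta\rceil,\qquad m_j=\min\{2^jm_0,M\}\quad(1\le j\le J).$$
Then $L\le h/3$, $hL=o(t/\lambda)$, $m_0\le M=m_J$, and $3m_0\le\min\{h^2,t/4\}$.

Let $U_0$ consist of the first $m_0$ letters $A$. By Part 2 their times are at most $3m_0$. By (6), $\rho\le C\lambda^{11}L$ on $U_0$.

Divide $(t/4,t/2]$ into consecutive intervals $I_1,\dots,I_J$ of equal length. Let $\mathcal A_j$ be the set of $A$'s with time in the second half of $I_j$. By Part 1, $|\mathcal A_j|\ge2M$. Also by Part 1, the last $L$ edges of the path in $\mathfrak t$ to any element of $\mathcal A_j$ have times in $I_j$. Say that $B_i$ *covers* that element if it lies on one of these $L$ edges.

Let $U_j\subseteq\mathcal A_j$ be the set covered by the letters $B_i$ with $A_i\in U_{j-1}$. We show by induction that w.o.p. $|U_j|\ge m_j$.

Reveal the times of these $B_i$ one at a time. While fewer than $M$ elements are covered, (F1) shows that the next letter covers at least $ML/(3k)\ge\lambda/180$ new elements in conditional expectation. By Part 4 it covers at most $\Delta$.

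For $0\le X\le\Delta$ we have $\mathbb Ee^{-X/\Delta}\le\exp(-(1-e^{-1})\mathbb EX/\Delta)$. Apply this to the successive increments, stopped when $M$ elements are covered. Given $|U_{j-1}|\ge m_{j-1}$, we obtain
$$\mathbb P(|U_j|<m_j)\le\exp\Big(\frac{m_j-c\lambda m_{j-1}}\Delta\Big)\le e^{-m_0/\Delta}\le e^{-\lambda^2}.$$
Hence $|U_J|\ge M$ w.o.p. By (F2), w.o.p. every element of $U_J$ satisfies
$$\rho\le C\lambda^{11}L+JL(\lambda^2+1)\le C\lambda^{13}k/t.$$

The set $U_J$ depends only on the times of letters $B_i$ with $A_i\notin\mathcal A_J$. So (F3) applies with $s=t/2$ and $u=M$, giving $\ell=O(\lambda^3k/t)$. Since $3h(\ell+1)<t/2$, the nearest $\ell+1$ strict ancestors of any letter of time at least $t$ have time greater than $t/2$. One of them is a $B_i$ with $A_i\in U_J$, which proves the bound. ∎

*Proof of Proposition 6.* Split the reticulation above the leaf into two leaves. This turns $P_{1,k}$ into $P_{2,k-1}$ and preserves the other depths. If $B_i$ is the letter just before $Z$, the new leaves have depths $\rho(A_i)$ and $\rho(B_i)$.

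(a) The upper bound is Lemma 8. For the lower bound, Part 1 of Lemma 7 shows that vertex $\lfloor k^{2/3}\rfloor$ has generation at least $g=\lfloor k^{1/3}/(4\lambda^2)\rfloor$. By (F2), the first $g$ edges of its ancestral line carry no $B$, except with probability at most $gk^{-1/3}=o(1)$. In that case they form the only directed path from the root to a tree node, which has depth $g$.

(b) The last $B_i$ has time $2k+1$. By (F1), its partner $A_i$ has any given time $t\le k$ with probability at most $1/k$. Depths are always $O(k)$, so Lemma 8 bounds the expected depth of each leaf by
$$C\lambda^{14}\Big(1+\sum_{t\le k}\frac1t\Big)\le C\lambda^{15}.$$
By (F2), the expected number of letters of any time $t\le k$ is at most $2$. Summing Lemma 8 over all letters gives the last assertion. ∎

## 5. Uniform blobs

A *blob* (a "head structure" in [10]) is a network with at least two leaves whose only bridges are its leaf edges. Adding a root edge makes it a multinetwork, and changes depths by one. We must pass from weighted multinetworks to unweighted blobs.

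**Lemma 9.** *Let $\mathcal S$ be the event that $G$ has no parallel edges and has a nontrivial automorphism. Under $P_{2,k}$,*
$$\mathbb E\big[|\operatorname{Aut}G|^2;\ \mathcal S\big]=O(1/k).$$

*Proof.* Let $s(g)$ be the number of edges moved by an automorphism $g$, and $s_*$ the number moved by some automorphism. Specifying an automorphism in topological order involves at most one binary choice for each tree node whose out-edges can both be moved. So $|\operatorname{Aut}G|\le2^{s_*/2}$. The average of $s(g)$ over the group is at least $s_*/2$. On $\mathcal S$, therefore,
$$|\operatorname{Aut}G|^2\le\sum_{g\ne\mathrm{id}}4^{s(g)}.\tag{7}$$

**The quotient.** Fix $G$ without parallel edges and $g\neq\mathrm{id}$. Let $Q$ be the digraph of $\langle g\rangle$-orbits of vertices and edges. It is acyclic, since $g$ preserves the length of a longest directed path from the root.

Consider a tree node or reticulation with orbit size $a$. Its two equally directed edges give either two orbits of size $a$ or one orbit of size $2a$. Its third edge has orbit size $a$. So its image in $Q$ either has the same type or has degree $(1,1)$.

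Suppress the vertices of degree $(1,1)$. This gives a two-leaf multinetwork $Q'$, with $k-j$ reticulations, say. Counting vertices of degree three gives
$$2j=\sum_{\deg=3}(a-1)+\sum_{\deg=2}a,\tag{8}$$
where the sums run over vertices of $Q$.

Let $F$ be the set of edge orbits of size greater than one. The vertices contributing to (8) are exactly those incident with $F$. At most $4j$ vertices of $G$ lie over them, so $s(g)\le6j$ and $|F|\le3j$.

A source or sink of a component of $F$ has $a=1$. A component with only two vertices would thus come from parallel edges. So every component has at least three vertices, and by (8) there are at most $2j/3$ components.

**Reconstruction.** Given $Q'$, we recover $(G,g)$, together with an identification of its suppressed quotient with $Q'$, by the following choices.

* Choose the edges of $Q'$ that contain edges of $F$. There are at most $3j$, forming at most $2j/3$ components. This gives at most $C^jk^{\lfloor2j/3\rfloor}$ choices.
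* Subdivide them by at most $2j$ vertices, choose $F$, and choose its orbit sizes, whose sum is at most $6j$. This gives at most $C^j$ choices and determines the vertex orbit sizes.
* Identify each orbit of size $a$ with $\mathbb Z/a\mathbb Z$, on which $g$ adds one. For each edge orbit choose the ends of one edge. An orbit of size $a$ allows at most $a^2$ choices, so there are at most $4^{6j}$ in all.

A class $(G,g)$ with quotient $Q'$ has at least $|\operatorname{Aut}Q'|/|\operatorname{Aut}(G,g)|$ inequivalent identifications. So the total weight of these classes is at most $C^jk^{\lfloor2j/3\rfloor}/|\operatorname{Aut}Q'|$. By (7) and (2), the expectation in the lemma is at most
$$\sum_{j=1}^kC^jk^{\lfloor2j/3\rfloor}\frac{W_2(k-j)}{W_2(k)}\le\sum_{j\ge1}C^jk^{-\lceil j/3\rceil}=O(1/k).\qquad∎$$

**Lemma 10.** *Under $P_{2,k}$, the multinetwork is a blob with a root edge with probability at least $1/3-o(1)$.*

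*Proof.* A marked pair of parallel edges is obtained by inserting it into an edge, and its swap halves the weight. By (2), the expected number of such pairs is $\frac{3k}2W_2(k-1)/W_2(k)\le2/3$.

Cut a bridge other than the root and leaf edges. This gives a one-leaf multinetwork with $i\ge1$ reticulations and a two-leaf multinetwork with $k-i$, joined in one of three ways. By (1), the expected number of these bridges is at most
$$3\sum_{i=1}^k\frac{W_1(i)W_1(k+1-i)}{W_1(k+1)}.$$
By symmetry, consider $i\le(k+1)/2$. For $i\le k/100$, (2) bounds the summand by $(18e\,i/k)^i$. For larger $i$, Lemma 3 bounds it by $e^{o(k)}/\binom{k+1}i$. So the sum tends to zero. ∎

Let $q_k$ be the number of two-leaf blobs with exactly $k$ reticulations, and let $\mathbb E^*$ denote expectation for a uniform one. Since $q_k=W_2(k)\,\mathbb E[|\operatorname{Aut}G|;\text{blob}]$, the two lemmas give
$$W_2(k)/4\le q_k\le CW_2(k).\tag{9}$$
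Together with Cauchy–Schwarz, they also give, for every $X\ge0$,
$$\mathbb E^*X\le4\,\mathbb EX+Ck^{-1/2}(\mathbb EX^2)^{1/2},\tag{10}$$
where the expectations on the right are under $P_{2,k}$.

**Proposition 11.** *Let $H$ be a uniform two-leaf blob with at most $k$ reticulations, and let $R$ be their number. Let $\mu_k$ be the expected depth of leaf $1$, and $\mu_k'$ its expected undirected distance from the root. Then:*

*(a) $\mathbb E(k-R)=O(1)$;*

*(b) $\mathbb E\operatorname{diam}(H)^6=O(\lambda^6)$ and $\mu'_k\sim\log_2k$;*

*(c) $\mu_k'\le\mu_k\le C\lambda^{15}$ and $\mathbb E\sum_{v\in H}\operatorname{dep}(v)\le Ck\lambda^{15}$;*

*(d) the maximal depth is at most $C\lambda^8k^{1/3}$ w.o.p., and at least $c\lambda^{-2}k^{1/3}$ whp.*

*Proof.* By (9) and (2), $\mathbb P(R=k-j)\le C(2e/k)^j$. This proves (a) and shows that $R\ge k/2$ w.o.p. All distances are $O(k)$, so we may condition on such a value of $R$.

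Applying (10) to indicators transfers Propositions 5 and 6(a). This gives (d) and the moment bound in (b). The asymptotics of $\mu_k'$ follow by uniform integrability.

For (c), apply (10) to the depth of a leaf and to the average depth, and use Proposition 6(b). The second term of (10) is $O(\lambda^8k^{-1/6})$ by Proposition 6(a). ∎

## 6. Proofs of the theorems

We use two published results.

**The blob decomposition** [10, §2]. For $d\ge2$, let $p_d$ be the number of blobs with $d$ leaves and at most $k$ reticulations, divided by $d!$. Put $p_1=0$. Choose a plane tree $\tau$ with $n$ leaves with probability proportional to $\prod_vp_{d(v)}$, where $v$ runs over inner vertices and $d(v)$ is the outdegree. Independently replace each inner vertex $v$ and its out-edges by a uniform such blob $H_v$ with $d(v)$ leaves. Its root is identified with $v$ and its $i$th leaf with the $i$th child of $v$. After uniform leaf labelling, the result has the law of $N_{n,k}$.

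**The Broutin–Marckert theorem** [3, Theorem 3]. Consider uniform plane trees with prescribed outdegree counts, $m\to\infty$ vertices, and maximal outdegree $o(\sqrt m)$. Suppose the empirical outdegree distribution converges, together with its second moment, to a law of mean one and variance $\sigma^2\in(0,\infty)$. Then the depth-first height process and the Łukasiewicz path, divided by $\sqrt m$, converge jointly in law to $(2\mathbf e/\sigma,\sigma\mathbf e)$ in the uniform topology.

Until §6.4 we assume that both $n$ and $k$ tend to infinity.

### 6.1 The tree is almost binary

Put $\theta_d=p_d/p_2^{d-1}$. By (3), $p_d\le C^{k+d}k!$. By (9) and (2), $p_2\ge k!$. Hence $\theta_d\le C^{k+d}/k!^{\,d-2}$. In particular $\theta_d\le k^{-(d-2)}$ for $d\ge3$, and
$$\theta:=\sum_{d\ge3}d^2\theta_d=O(k^{-A})\quad\text{for every }A.$$

Replace a marked vertex of outdegree $d$ by a fixed comb of $d-1$ binary vertices, and mark the top of the comb. This map is injective for fixed $d$, and it divides the weight by $\theta_d$. A tree has fewer than $n$ inner vertices. So the expected number of vertices of outdegree $d$ is at most $n\theta_d$, and
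$$\mathbb E\sum_{v:\,d(v)\ge3}d(v)^2\le n\theta=o(n).\tag{11}$$

Given its outdegree counts, $\tau$ is uniform. By (11), the hypotheses of the Broutin–Marckert theorem hold in probability, with $m\sim2n$ and $\sigma=1$. Writing $|v|$ for the generation of $v$ in $\tau$, we obtain
$$\text{the depth-first process of }|v|/\sqrt{8n}\text{ converges in law to }\mathbf e.\tag{12}$$
In particular $\max|v|=O_P(\sqrt n)$.

**Lemma 12.** *The maximum, over root-to-leaf branches of $\tau$, of the total number of vertices in the nonbinary blobs on the branch is $o_P(\sqrt n)$.*

*Proof.* If $k>n^{1/3}$, then $n\theta\to0$ and whp there are no such blobs. So assume $k\le n^{1/3}$, and put $r=\lceil\log n\rceil$. Whp all outdegrees are at most $r$, because $n\sum_{d>r}\theta_d\to0$.

Let $Y$ be the sum of $\prod_id(u_i)$ over all chains $u_1,\dots,u_r$ in the strict ancestor order whose outdegrees lie in $[3,r]$. Replacing all $u_i$ by combs is injective for given outdegrees, and it increases the height by at most $r^2$. A tree with $n$ leaves and height at most $2K\sqrt n$ has at most $n(2K\sqrt n)^r/r!$ chains of $r$ inner vertices. So, for fixed $K$,
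$$\mathbb E\big[Y;\ \max|v|\le K\sqrt n\big]\le n\,(2K\theta\sqrt n)^r/r!.$$

If all outdegrees are at most $r$ and the nonbinary outdegrees on some branch sum to at least $r^2+y$, then $Y\ge y^r/r!$. Apply Markov's inequality with $y=2e^2K\theta\sqrt n$. It shows that the largest such sum is at most $r^2+O_P(\theta\sqrt n)$.

A blob with $d$ leaves has at most $2k+2d-1\le2kd$ vertices. Since $kr^2=o(\sqrt n)$ and $k\theta\to0$, the lemma follows. ∎

Assign the non-leaf vertices of $H_v$ to $v$, and each leaf of the network to itself. List the vertices of the network according to the depth-first order of $\tau$, breaking ties arbitrarily.

The Łukasiewicz path is uniformly $O_P(\sqrt n)$. With (11), this shows that the first $i$ vertices of $\tau$ include $i/2+o_P(n)$ binary vertices and $i/2+o_P(n)$ leaves, uniformly in $i$. A two-leaf blob has $2R+1$ non-leaf vertices. By Proposition 11(a) and (11), uniformly in $i$,
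$$\#\{\text{network vertices assigned to the first $i$ vertices of }\tau\}=ki+o_P(kn).\tag{13}$$
Thus the lists of network vertices, of leaves, and of vertices of $\tau$ have the same parametrisation by $[0,1]$, up to a uniform error $o_P(1)$.

### 6.2 Undirected distances

Let $o$ be the root. Condition on $\tau$, with $\max|v|\le K\sqrt n$. The distance $\operatorname{dist}(o,v)$ is a sum of independent root-to-leaf distances, one for each strict ancestor of $v$. By symmetry of the leaf labels, the terms from binary ancestors are identically distributed with mean $\mu_k'$.

By Proposition 11(b) and the Marcinkiewicz–Zygmund inequality, their centred sum has sixth moment $O(n^{3/2}\lambda^6)$. Its absolute value therefore exceeds $\varepsilon\lambda\sqrt n$ with probability $O(n^{-3/2})$. A union bound over the fewer than $2n$ vertices of $\tau$, together with Lemma 12, gives
$$\max_{v\in\tau}\big|\operatorname{dist}(o,v)-\mu_k'|v|\big|=o_P(\mu'_k\sqrt n).$$
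Proposition 11(b) and Lemma 12 also give $\max_v\operatorname{diam}H_v=o_P(\mu_k'\sqrt n)$.

Let $x,y$ be assigned to $v,w$, whose last common ancestor is $u$. The blobs are glued at cut vertices, so
$$\operatorname{dist}(x,y)=\operatorname{dist}(o,v)+\operatorname{dist}(o,w)-2\operatorname{dist}(o,u)+O\big(\max_z\operatorname{diam}H_z\big).$$
Hence, uniformly in $x,y$,
$$\operatorname{dist}(x,y)=\mu'_k\big(|v|+|w|-2|u|\big)+o_P(\mu_k'\sqrt n).$$
Moreover, $|u|$ differs by at most one from the minimal generation between $v$ and $w$ in depth-first order.

Use Skorokhod's representation in (12). Pair the vertex at position $s\in[0,1]$ of our list with the point of $\mathcal T_{\mathbf e}$ coded by $s$. By (13), this correspondence has distortion tending to zero after rescaling. Lebesgue measure on $[0,1]$ gives a coupling of the two measures supported on it. Therefore
$$\Big(N_{n,k},\ \frac{\operatorname{dist}}{\mu_k'\sqrt{8n}}\Big)\longrightarrow\mathcal T_{\mathbf e}\quad\text{in law, in the GHP sense.}\tag{14}$$
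The leaf and the vertex at the same position $s$ are uniformly at rescaled distance $o_P(1)$. So (14) holds for the leaf measure as well.

### 6.3 Depths

**Below the threshold.** Suppose $k=o(n^{3/2}/\log^{24}n)$. Put $D=2k+3$ if $k\le n^{1/3}$, and $D=C\lambda^8k^{1/3}$ otherwise. Since $\mu_k\ge c\lambda$, in both cases
$$D=o(\sqrt n),\qquad\frac{\mu_k\sqrt n}{D\log n}\to\infty.$$
By Proposition 11(d), whp all binary blobs have maximal depth at most $D$. Truncating a leaf depth at $D$ changes its mean by $o(1)$.

Apply Bernstein's inequality to a sum of at most $K\sqrt n$ independent truncated leaf depths, each of variance at most $D\mu_k$. A deviation of $\varepsilon\mu_k\sqrt n$ from the mean has probability at most
$$2\exp(-c_{\varepsilon,K}\,\mu_k\sqrt n/D)=o(1/n).$$
A union bound and Lemma 12 give $\operatorname{dep}(x)=\mu_k|v|+o_P(\mu_k\sqrt n)$, uniformly over $v$ and over vertices $x$ assigned to $v$. By (12) and (13), for the vertices and for the leaves,
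$$\text{the depth process divided by }\mu_k\sqrt{8n}\text{ converges in law to }\mathbf e.\tag{15}$$

**Above the threshold.** Suppose $k/(n^{3/2}\log^{51}n)\to\infty$. Whp $\tau$ is binary, by (11), and the network has at least $kn$ vertices, by (13). Given a binary $\tau$, Proposition 11(c) bounds the expected sum of all depths by
$$Ckn\,\lambda^{15}\big(1+\max|v|\big).$$
So the average depth is $O_P(\lambda^{15}\sqrt n)$.

By Proposition 11(d), the root blob alone whp contains a vertex of depth at least $c\lambda^{-2}k^{1/3}$. The ratio of average to maximal depth is therefore
$$O_P\big(\lambda^{17}\sqrt n\,k^{-1/3}\big)=o_P(1).$$
If some rescaled depth process converged to $\mathbf e$, this ratio would converge in law to $\int_0^1\mathbf e/\max\mathbf e$, which is almost surely positive. This proves Theorem 2(b).

### 6.4 The constants, and arbitrary sequences

By Theorem S, we can choose increasing $n_k\ge k$ so large that two conditions hold:

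* the law of $b_k'n_k^{-1/2}\operatorname{diam}N_{n_k,k}$ is within Lévy distance $1/k$ of the law of $\operatorname{diam}\mathcal T_{\mathbf e}$;
* the law of $b_kn_k^{-1/2}\max\operatorname{dep}$ in $N_{n_k,k}$ is within Lévy distance $1/k$ of the law of $\max\mathbf e$.

Both (14) and (15) apply along $(n_k,k)$. The two limit variables are almost surely positive and finite, so comparing normalisations gives
$$\sqrt8\,\mu_k'\,b_k'\to1,\qquad\sqrt8\,\mu_k\,b_k\to1.$$
With Proposition 11, this proves the assertions about $b_k'$ and $b_k$. It also turns (14) and (15) into Theorems 1 and 2(a) when $k_n\to\infty$.

For a general sequence $k_n$, every subsequence has a further subsequence along which $k_n$ is constant or tends to infinity. Theorem S covers the first case, and we have just proved the second. This completes the proofs of Theorems 1 and 2. ∎
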